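\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\escpr}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\| #1 \|}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

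\numberwithin{equation}{section}

\begin{document}

\title{Non-uniqueness of Wulff shapes in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the isoperimetric problem for the sub-Riemannian perimeter of a Carnot group. Solutions always exist, and in Euclidean spaces and Heisenberg groups they are unique up to left-translations and dilations. We prove that this uniqueness fails in general. The example belongs to a one-parameter family of left-invariant sub-Riemannian metrics on a metabelian Carnot group of large rank and step. When the rank tends to infinity, the symmetric isoperimetric sets are governed by a variational problem for probability densities in $\rr^m$, involving the Fisher information and the Gram determinants of three spaces of polynomials. We show that the radial minimizers of this problem fall into two separated classes, solid and hollow, and that each end of the family of metrics excludes one of the classes. It follows that, for some metric in the family, either every isoperimetric set breaks the symmetry of the metric, or there are two isoperimetric sets of the same volume which are not congruent.
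\end{abstract}

\maketitle

\thispagestyle{empty}

\tableofcontents

\section{Introduction}

This paper is concerned with the uniqueness of isoperimetric sets in a Carnot group $\GG$. A convex body $K$ in the first layer of the Lie algebra, with $0$ as an interior point, determines a left-invariant norm $\norm{\cdot}_K$ on the horizontal distribution and a perimeter
\[
P_K(E)=\sup\bigg\{\int_E\divv\zeta:\ \zeta \text{ horizontal of class } C^1_c,\ \norm{\zeta}_K\le 1\bigg\}.
\]
When $K$ is the unit ball of a scalar product this is the sub-Riemannian perimeter, which we denote by $P$. Let $Q$ be the homogeneous dimension of $\GG$ and $|E|$ the Haar measure of $E$. An \emph{isoperimetric set}, or \emph{Wulff shape}, is a minimizer of $P_K(E)/|E|^{(Q-1)/Q}$ among sets of positive and finite volume. Sets that differ by a null set are identified.

Existence of isoperimetric sets was proven by Leonardi and Rigot \cite{LR} in the sub-Riemannian case, and by Pozuelo \cite{Po} and Ritor\'e \cite{R2} for general $K$. Left-translations and dilations preserve the class of isoperimetric sets, and the basic question is whether they act transitively on it. In other words, we ask whether a Carnot group has \emph{one} optimal shape.

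For abelian groups the answer is given by Wulff's theorem: the solutions are the sets homothetic to $K$, see Taylor \cite{Ta} and Fonseca and M\"uller \cite{FM}. For the Heisenberg groups $\hh^n$ with their standard metric, uniqueness is part of Pansu's conjecture \cite{Pa}. After many partial results, among them \cite{RR,Mo,MR,R1}, proofs of the conjecture for all $n$ have recently been given in preprints by Chen, Kao and Lien \cite{CKL1,CKL2}. Espinar and Mira \cite{EM} have obtained uniqueness for each volume in the Riemannian Heisenberg $3$-space. For an arbitrary norm in $\hh^1$, Pozuelo and Ritor\'e \cite{PR} constructed a single candidate, the Pansu-Wulff shape, and proved its minimality in a restricted class of sets when $K$ is of class $C^2_+$. See also Franceschi, Monti, Righini and Sigalotti \cite{FMRS} and, for groups of Heisenberg type under a symmetry assumption, Franceschi and Monti \cite{FrM}.

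All these results point towards a Wulff theorem valid in every Carnot group. We show that there is no such theorem, even for the sub-Riemannian perimeter.

\begin{theorem}
\label{thm:main}
There exists a sub-Riemannian Carnot group whose isoperimetric sets are not unique up to left-translations and dilations. More precisely, in this group at least one of the following holds:
\begin{enumerate}
\item[(a)] no isoperimetric set is invariant under all the isometries fixing the identity;
\item[(b)] there are two isoperimetric sets of the same volume such that no isometry maps one onto the other.
\end{enumerate}
\end{theorem}

The minimizers in Theorem~\ref{thm:main} are taken among all measurable sets, and no regularity is assumed. To our knowledge, no example of non-uniqueness was known for any left-invariant norm on a Carnot group. We should also say what is not obtained. The proof does not decide which of (a) and (b) occurs. The rank and the step of the example are very large and we do not estimate them. In particular, nothing is claimed about groups of step two.

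Let us describe the mechanism. A translation-invariant space $W$ of polynomials in $x\in\rr^m$, spanned by homogeneous elements, defines a Carnot group $\rr^m\ltimes W^*$. We take many copies of $W^*$ and add a Euclidean factor of still larger dimension. In the limit, the distribution $\mu$ of the variable $x$ on a symmetric isoperimetric set minimizes the Fisher information plus a multiple of the logarithm of the Gram determinant of $W$ in $L^2(\mu)$. Several spaces $W$ can be combined, with any positive rational weights. We use three:
\begin{itemize}
\item Harmonic polynomials of high degree confine $\mu$ to a ball. As $m$ is large, $\mu$ concentrates near the boundary sphere.
\item A space of quadratic polynomials rewards a small variance of $|x|^2$, and so makes $\mu$ extremely small near the center. This effect can be switched off by changing the metric.
\item The space of all polynomials of high degree enters with a tiny weight. Its Gram determinant depends essentially on the support of $\mu$ alone, and it becomes profitable to open a hole where $\mu$ is small enough.
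\end{itemize}
The key point is that the hole cannot open gradually. Hence a symmetric minimizer cannot depend continuously on the metric, as it would if it were unique.

Several ingredients are classical. The passage from isoperimetric to logarithmic Sobolev inequalities by letting a dimension tend to infinity is in the spirit of Beckner \cite{Be}, and we combine it with the concentration-compactness method of Lions \cite{Li}. Deriving a Poincar\'e inequality by linearizing a logarithmic Sobolev inequality goes back to Rothaus \cite{Ro}. The choice of the third space is suggested by the relation between Gram determinants and transfinite diameter, see Berman and Boucksom \cite{BB}, although we only need elementary inequalities for polynomials.

The paper is arranged as follows. Section~\ref{sec:prelim} collects background material. In Section~\ref{sec:groups} we define the groups and their metrics. In Section~\ref{sec:model} we study the limit problem in $\rr^m$ and prove that its radial minimizers are either solid or hollow. In Section~\ref{sec:logsob} we relate this problem to the extremals of the logarithmic Sobolev inequality. In Section~\ref{sec:iso} we pass to isoperimetric sets and prove Theorem~\ref{thm:main}.

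\section{Preliminaries}
\label{sec:prelim}

\subsection{Carnot groups and perimeter}
A sub-Riemannian Carnot group $\GG$ is a simply connected Lie group with a stratified Lie algebra and a scalar product on the first layer. We denote by $\nabla$ the horizontal gradient, by $Du$ the distributional horizontal gradient of $u\in BV(\GG)$, and by $B(g,r)$ the Carnot-Carath\'eodory balls. We use the following known results.
\begin{enumerate}
\item Isoperimetric sets exist and are bounded \cite{LR}.
\item The Sobolev inequality $\norm{u}_{Q/(Q-1)}\le C|Du|(\GG)$ holds. On a ball $B$, the space $BV(B)$ embeds continuously in $L^{Q/(Q-1)}(B)$ and compactly in $L^1(B)$ \cite{GN}.
\item If $E$ has finite perimeter then, by \cite[Lemma~3.5]{Am}, for a.e.\ $r>0$
\begin{equation}
\label{eq:cut}
P(E\cap B(g,r))+P(E\setminus B(g,r))\le P(E)+2\tfrac{d}{dr}|E\cap B(g,r)|.
\end{equation}
\item Every isometry of $\GG$ is the composition of a left-translation and an automorphism whose differential restricts to an orthogonal map of the first layer \cite{LO}.
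\end{enumerate}

We also need Schwarz symmetrization in the Euclidean factor of the Carnot group $\GG\times\rr^n$, $n\ge 2$. Let $\omega_n$ be the volume of the unit ball of $\rr^n$. Fix $v>0$ and put $c=n(\omega_n/v)^{1/n}$. For a non-negative $u\in BV(\GG)$ with compact support we define
\begin{equation}
\label{eq:defP}
\mathcal{P}(u)=\int_\GG\sqrt{|Du|^2+c^2u^{2-2/n}},
\end{equation}
understood as the total variation of the vector measure $(Du,c\,u^{1-1/n}dg)$.

\begin{lemma}
\label{lem:schwarz}
If $E\subset\GG\times\rr^n$ is a bounded set of finite perimeter with sections $E_g\subset\rr^n$, and $u(g)=|E_g|/v$, then $P(E)\ge v\,\mathcal{P}(u)$. Conversely, for any $u$ as in \eqref{eq:defP}, the set $\{(g,y):\omega_n|y|^n<v\,u(g)\}$ has volume $v\int u$ and perimeter at most $v\,\mathcal{P}(u)$.
\end{lemma}

\begin{proof}
The vector measure $(D_g\chi_E,|D_y\chi_E|)$ has total variation $P(E)$, and its projection to $\GG$ is $(v\,Du,P(E_g)\,dg)$. The Euclidean isoperimetric inequality gives $P(E_g)\ge vc\,u(g)^{1-1/n}$, and the first claim follows. The second one is a direct computation when $u$ is smooth. In general we convolve $u$ on the left with a mollifier. This commutes with left-invariant vector fields, so the approximations satisfy $\limsup\mathcal{P}(u_\eps)\le\mathcal{P}(u)$. We conclude by lower semicontinuity of the perimeter.
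\end{proof}

\subsection{Fisher information and entropy}
For a probability density $u$ on $\GG$, or on $\rr^m$, we put
\begin{equation}
\label{eq:fisher}
I(u)=\int|\nabla\sqrt{u}|^2=\sup_\zeta\int u\,(\divv\zeta-|\zeta|^2),\qquad h(u)=-\int u\log u,
\end{equation}
where $\zeta$ ranges over the horizontal vector fields of class $C^1_c$. Jensen's inequality, the Sobolev inequality and $|Du|(\GG)\le 2I(u)^{1/2}$ give
\begin{equation}
\label{eq:logsob}
h(u)\ge -Q\log\big(C|Du|(\GG)\big),\qquad \int u\log_+u\le C+I(u).
\end{equation}
Let $\mathcal{D}$ be the class of probability densities with $I(u)<\infty$ and $u\log u\in L^1$. By cutting off and mollifying $\sqrt u$, each $u\in\mathcal{D}$ can be approximated by densities with square root in $C^\infty_c$, with convergence of both $I$ and $h$.

\subsection{Inequalities for polynomials}
Let $p$ be a polynomial of degree at most $N$ in $\rr^m$. For Euclidean balls of radii $0<\varrho\le R$ we have
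\begin{gather}
\label{eq:P1}
\sup_{B(x,R)}|p|\le (2R/\varrho)^N\sup_{B(x,\varrho)}|p|,
\\
\label{eq:P2}
\sup_{B(x,\varrho)}p^2\le C(m,\varrho)\,(N+1)^{2m}\int_{B(x,\varrho)}p^2,
\\
\label{eq:P3}
p(x)^2\le\big((N+1)\sqrt{m}/\varrho\big)^m\int_{B(x,\varrho)}p^2.
\end{gather}
The first one is Chebyshev's inequality on the lines through $x$, and the second one follows from Markov's inequality. For the third one, we expand $p$ in products of Legendre polynomials $P_j$ on the inscribed cube and use $(j+\frac12)P_j(0)^2\le 1$. We write $B_R$ for the Euclidean ball $B(0,R)$.

\section{A family of metabelian Carnot groups}
\label{sec:groups}

We fix large integers $m$ and $N$, to be chosen in Section~\ref{sec:model}, and a parameter
\[
s\in[s_0,1],\qquad s_0=m^{-2}.
\]
Let $F_1=F_2=\rr$, and let $F_3$ be the space of symmetric matrices of order $m$ with the Euclidean norm
\[
|S|_s^2=(\tr S)^2+s\tr(S^2).
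\]
We consider the following spaces $W_i$ of polynomial maps $\rr^m\to F_i$:
\begin{itemize}
\item $W_1$, the harmonic polynomials of degree at most $N$;
\item $W_2$, all polynomials of degree at most $N$;
\item $W_3=\{S+z\otimes x+x\otimes z+\alpha\,x\otimes x:\ S\in F_3,\ z\in\rr^m,\ \alpha\in\rr\}$.
\end{itemize}
They contain the constants and are invariant under translations and under $O(m)$, which acts on $F_3$ by conjugation. Let $d_i=\dim W_i$. We fix a basis of homogeneous elements in each $W_i$. In $W_1$ we take it orthonormal for the uniform probability measure on the unit sphere, and in $W_2$ we take the monomials.

Let $h_j$ be the dimension of the space of harmonic polynomials which are homogeneous of degree $j$. We introduce the positive rational numbers
\begin{equation}
\label{eq:weights}
\begin{gathered}
w=\lfloor m^{5/6}\rfloor,\qquad \kappa=\frac{m^2}{4}-wm,\qquad \theta=m^{-5m},
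\\
w_1=\frac{\kappa}{\sum_{j\le N}jh_j},\qquad w_2=\frac{\theta}{Nd_2},\qquad w_3=w.
\end{gathered}
\end{equation}

Choose orthonormal coordinates in $F_i$, indexed by $a$ and depending continuously on $s$. Let $\ga_{ia}(x)\in\rr^{d_i}$ be the vector of the $a$-th coordinates of the basis of $W_i$ at the point $x$. By translation invariance there is a unipotent representation $L_i$ of $\rr^m$, independent of $a$ and $s$, such that
\[
\ga_{ia}(x+x')=L_i(x)\,\ga_{ia}(x').
\]

\begin{definition}
Let $k\ge 0$ be an integer such that all the numbers $n_i=w_ik$ are integers, and put $k_i=n_i+d_i+1$. The group $\GG_k$ is the set of points $(x,t)=(x,t_1,t_2,t_3)$, where $x\in\rr^m$ and $t_i$ is a $d_i\times k_i$ matrix, with the product
\[
(x,t_i)*(x',t_i')=(x+x',\,t_i+L_i(x)\,t_i').
\]
\end{definition}

Denote by $t_i^j$ the $j$-th column of $t_i$. The vector fields
\[
X_l=\frac{\ptl}{\ptl x_l},\qquad Y_{ia}^j=\ga_{ia}(x)\cdot\frac{\ptl}{\ptl t_i^j}
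\]
are left-invariant, and their span does not depend on $s$. They generate the Lie algebra because the derivatives of the $\ga_{ia}$ at $0$ span $\rr^{d_i}$. They are homogeneous of degree one if we give weight $1$ to $x$, and weight $l+1$ to the rows of $t_i$ corresponding to basis elements of degree $l$. So $\GG_k$ is a Carnot group of step $N+1$, with Lebesgue measure as Haar measure. Its homogeneous dimension satisfies $Q_k=O(k)$ when $k\to\infty$.

We let $g_s$ be the sub-Riemannian metric for which these fields are orthonormal, and use the same name for the product metric on $\GG_k\times\rr^n$. The compact group
\[
\Ga=O(m)\times O(k_1)\times O(k_2)\times O(k_3)
\]
acts linearly in the coordinates $(x,t)$. Here $O(m)$ acts on $x$, and on each column of $t_i$ through the dual of its action on $W_i$, while $O(k_i)$ multiplies $t_i$ on the right. These maps are volume-preserving automorphisms and isometries of every $g_s$. We let $\Ga$ act trivially on $\rr^n$.

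\begin{definition}
The \emph{profile} of a probability density on $\GG_k$ or on $\GG_k\times\rr^n$ is its marginal in the variable $x\in\rr^m$. The profile of a set $E$ is the one of $\chi_E/|E|$.
\end{definition}

Left-translations are affine maps in our coordinates. Hence a bounded set of positive volume has exactly one left-translate with Euclidean barycenter at the origin. We say that this translate is \emph{centered}.

\begin{lemma}
\label{lem:basic}
In the group $\GG_k\times\rr^n$ the following properties hold.
\begin{enumerate}
\item If the isoperimetric sets of $g_s$ are unique up to left-translations and dilations, then the centered ones are $\Ga$-invariant.
\item Two bounded $\Ga$-invariant sets of positive volume that are congruent by an isometry of $g_s$ have the same profile.
\item If $s_j\to s$ and $E_j$ is a centered isoperimetric set of $g_{s_j}$ with volume $v$, then a subsequence converges in $L^1$ to an isoperimetric set of $g_s$.
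\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Ga$ acts linearly, it preserves the class of centered isoperimetric sets of a given volume. This proves 1.

To prove 2 we observe that $\{x=0\}$ is the centralizer of the commutator subgroup. Indeed, it is abelian and contains the commutators, and an element with $x\neq 0$ acts non-trivially on the second layer because $W_2$ contains all quadratic polynomials. So every automorphism preserves $\{x=0\}$, and every isometry covers a Euclidean motion of $\rr^m$. This motion sends one profile to the other. As both profiles are radial and have compact support, they are equal.

To prove 3, let $g$ be a density point of $E_j$ and $a(r)=|E_j\cap B(g,r)|/v$. Put $\beta=1-1/(Q_k+n)$. From \eqref{eq:cut} and the minimality of $E_j$ we get
\[
2v\,a'\ge P(E_j)\,\big(a^\beta+(1-a)^\beta-1\big).
\]
The reciprocal of the last factor is integrable on $(0,1)$. Hence $a(r)=1$ for some $r$ independent of $j$. So the sets $g^{-1}*E_j$ and their barycenters lie in a fixed compact set, and the same is then true of the $E_j$. The claim follows from compactness in $BV$, lower semicontinuity, and the fact that the ratio of the perimeters of $g_{s_j}$ and $g_s$ tends uniformly to $1$.
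\end{proof}

\section{A variational problem in Euclidean space}
\label{sec:model}

\subsection{The limit functional}
Let $\mathcal{X}$ be the set of triples $A=(A_1,A_2,A_3)$ of positive definite symmetric matrices of orders $d_i$. With the Riemannian metric $\sum_i\tr\big((A_i^{-1}dA_i)^2\big)$ it is a Hadamard manifold, whose distance we denote by $d$. To $A\in\mathcal{X}$ we associate the potential
\[
U=U_{s,A}=U_1+U_2+U_3,\qquad U_i(x)=\sum_a\ga_{ia}(x)^TA_i\,\ga_{ia}(x).
\]
This is a positive polynomial growing at least quadratically. So $-\Delta+U$ has a simple lowest eigenvalue $\la_s(A)$ in $\rr^m$, with a positive and rapidly decreasing eigenfunction $\psi_{s,A}$ of unit $L^2$ norm. We define
\[
\Phi_s(A)=\la_s(A)-\sum_iw_i\log\det A_i.
\]

When $(s_j,A^j)\to(s,A)$, the ratio of the potentials tends uniformly to $1$. Hence $\la_s(A)$ is continuous in $(s,A)$. Moreover, non-negative functions of unit $L^2$ norm whose energies for $U_{s_j,A^j}$ tend to $\la_s(A)$ converge to $\psi_{s,A}$ in $L^2$. In particular $\psi_{s,A}$ depends continuously on $(s,A)$ in $L^2$ and, by elliptic estimates, locally uniformly.

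The group $O(m)$ and the translations $(\tau_zA)_i=L_i(z)^TA_iL_i(z)$ act by isometries on $\mathcal{X}$ and preserve $\Phi_s$. We have $U_{s,\tau_zA}(x)=U_{s,A}(x+z)$. Let $\sg$ be the isometry induced by $-\mathrm{Id}\in O(m)$, so that $\sg\tau_z=\tau_{-z}\sg$.

\begin{lemma}
\label{lem:coercive}
The function $\Phi_s$ attains its minimum, and this minimum is continuous in $s$. For every $C_0$, the set of $(s,A)$ with $\Phi_s(A)\le C_0$ and $d(A,\sg A)\le C_0$ is compact.
\end{lemma}

\begin{proof}
The constants in this proof depend on $m$ and $N$. Write $\la=\la_s(A)$ and tile $\rr^m$ by cubes of side $\eps(1+\la)^{-1/2}$. On one of the cubes, with center $z$, we have $\int|\nabla\psi|^2+U\psi^2\le\la\int\psi^2$. If $\eps$ is small, Poincar\'e's inequality implies that $\psi^2$ is at least a fixed fraction of its average on three quarters of this cube. So $U\le C\la$ on half of the cube. Since $U$ is a polynomial of degree at most $2N$, the Remez inequality gives $U\le C\la$ on the whole cube, and \eqref{eq:P1} gives $U\le C(1+\la)^{N+1}$ on $B(z,1)$. Integrating on this ball we get
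\[
(\tau_zA)_i\le C(1+\la)^{N+1}\,\mathrm{Id}.
\]
Hence $\Phi_s(A)\ge\la-C\log(2+\la)$. If $\Phi_s(A)\le C_0$, then $\la$ is bounded, the matrices $(\tau_zA)_i$ are bounded above, and their determinants are bounded below. So $\tau_zA$ lies in a compact set, and the first statement follows.

Put $A'=\tau_zA$. If also $d(A,\sg A)\le C_0$, then $d(\tau_{-2z}A',\sg A')\le C_0$. Hence $U_{s,A'}(-2z)=U_{s,\tau_{-2z}A'}(0)$ is bounded, and so is $z$.
\end{proof}

For a measure $\mu$ on $\rr^m$, let $M_i(\mu)=\int\sum_a\ga_{ia}\ga_{ia}^T\,d\mu$ be the Gram matrix of the basis of $W_i$. For a probability density with finite moments we put
\[
J_s(\mu)=I(\mu)+\sum_iw_i\log\det M_i(\mu).
\]
Consider the expression $I(\mu)+\int U\,d\mu-\sum_iw_i\log\det A_i$. Its minimum in $\mu$ is $\Phi_s(A)$. Its minimum in $A$ is $J_s(\mu)$ plus a constant, and is attained only at $A_i=w_iM_i(\mu)^{-1}$. So, if $A$ minimizes $\Phi_s$, then $\mu=\psi_{s,A}^2$ minimizes $J_s$ and
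\begin{equation}
\label{eq:selfcons}
A_i=w_iM_i(\mu)^{-1},\qquad \int U_i\,d\mu=w_id_i.
\end{equation}
Equivalently, $U_i/w_i$ is the sum of the squared norms of the elements of an orthonormal basis of $W_i$ in $L^2(\mu)$.

\begin{definition}
We denote by $\mathcal{M}_s$ the set, possibly empty, of the densities $\psi_{s,A}^2$, where $A$ is a minimizer of $\Phi_s$ on $\mathcal{X}$ that is fixed by $O(m)$.
\end{definition}

The rest of this section is devoted to the following result.

\begin{theorem}
\label{thm:phases}
If $m$ is large enough, and $N$ is large enough depending on $m$, there are disjoint compact sets $\mathcal{A}_0,\mathcal{A}_1\subset L^1(\rr^m)$ such that
\[
\mathcal{M}_s\subset\mathcal{A}_0\cup\mathcal{A}_1\ \text{ for all } s\in[s_0,1],\qquad \mathcal{M}_{s_0}\subset\mathcal{A}_0,\qquad \mathcal{M}_1\subset\mathcal{A}_1.
\]
\end{theorem}

\subsection{Estimates for radial minimizers}
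We fix $\mu=\psi^2\in\mathcal{M}_s$, with potential $U$ and eigenvalue $\la$. We write $r=|x|$ and denote by $\EE$ the integral with respect to $\mu$. Until the end of this section, $c$ and $C$ are positive \emph{absolute} constants, $m$ is larger than an absolute constant, and $N$ is large depending only on $m$. We put $\tau=m^{-2/3}$.

We first compute the terms of $J_s$ for a radial density. The matrix $M_1$ is diagonal, with the entry $\EE r^{2j}$ repeated $h_j$ times. Hence
\begin{equation}
\label{eq:block1}
w_1\log\det M_1=\kappa\sum_{j=1}^N\pi_j\log\norm{r^2}_{L^j(\mu)},\qquad U_1=w_1\sum_{j=0}^Nh_j\frac{r^{2j}}{\EE r^{2j}},
\end{equation}
where $\pi_j=jh_j/\sum_{l\le N}lh_l$. For large $N$ we have $\sum_{j\ge m^2}\pi_j\ge\frac12$ and $\EE U_1=w_1d_1\le 1$. Observe also that $\EE U_2=\theta/N$.

Put $a=\EE r^2$ and $q(x)=x\otimes x-\frac am\mathrm{Id}$. In $W_3$, the constants, the linear maps and $q$ are mutually orthogonal in $L^2(\mu)$. We have
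\begin{equation}
\label{eq:defb}
\begin{split}
|q|_s^2&=(r^2-a)^2+s\big(r^4-\tfrac{2a}{m}r^2+\tfrac{a^2}{m}\big),
\\
b:=\EE|q|_s^2&=\Var(r^2)+s\big(\EE r^4-\tfrac{a^2}{m}\big).
\end{split}
\end{equation}
So $\log\det M_3=m\log a+\log b$, up to a constant independent of $\mu$ that we discard. Setting $d_0=\dim F_3$, we have
\begin{equation}
\label{eq:block3}
U_3=w\bigg(d_0+\frac{mr^2}{a}+\frac{|q|_s^2}{b}\bigg).
\end{equation}

If $\varphi(r)^2$ is the density of the variable $r$, then
\begin{equation}
\label{eq:radialI}
I(\mu)=\int_0^\infty\varphi'(r)^2\,dr+\frac{(m-1)(m-3)}{4}\,\EE r^{-2}.
\end{equation}
Finally, for a bounded Lipschitz function $f$, the eigenvalue equation gives
\begin{equation}
\label{eq:ims}
\int|\nabla(f\psi)|^2+\EE\big[(U-\la)f^2\big]=\EE|\nabla f|^2.
\end{equation}

\begin{lemma}
\label{lem:shell}
We have
\[
\frac{m^2}{4}\le I(\mu)\le\frac{m^2}{4}+m,\qquad \EE(r^2-1)^2\le C\tau^2,\qquad \mu(\{r>2\})\le 2^{-m^2}.
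\]
If $s=s_0$, then in addition $\mu(B_{1/2})\le\exp(-c\,m^{13/12})$.
\end{lemma}

\begin{proof}
\emph{Step 1}. Let $D\le Nd_2$ be the sum of the degrees of the monomials in $W_2$. Since $\mu$ minimizes $J_s$ among its dilations, $I(\mu)=\kappa+w(m+2)+w_2D$. This gives the bounds for $I=I(\mu)$. The uncertainty principle $aI\ge m^2/4$ then yields $\log a\ge-\tau$, and \eqref{eq:defb} yields $b\ge s/2$.

\emph{Step 2}. We claim that $w_2\log\det M_2(\mu)\ge -1$. A probability density $f$ on $\rr$ satisfies $\norm{f}_\infty\le I(f)^{1/2}$. So, for any $z\in\mathbb{C}$,
\[
\int\log|\xi-z|\,f(\xi)\,d\xi\ge-\log(2e\norm{f}_\infty)\ge-\log\big(2eI(f)^{1/2}\big).
\]
Let $p$ be a polynomial with leading term $x^\alpha$ for the lexicographic order. We factor $p$ in the variable $x_1$ and apply the last inequality to the conditional densities of $x_1$ given the other variables, whose Fisher informations have average at most $I$. We repeat the argument with the leading coefficient and the variable $x_2$, and so on. By Jensen's inequality we obtain
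\[
\log\EE p^2\ge 2\,\EE\log|p|\ge-2|\alpha|\log(2eI^{1/2}).
\]
By Gram-Schmidt orthogonalization, $\det M_2$ is a product of such numbers $\EE p^2$, one for each $\alpha$. Hence $w_2\log\det M_2\ge-2\theta\log(2em)\ge-1$.

\emph{Step 3}. We compare $\mu$ with the radial density for which $\varphi$ is a sine arch supported in $[1-\tau,1]$. By \eqref{eq:radialI} its Fisher information is at most $m^2/4+Cm^{4/3}$. As it is supported in the unit ball, it has $\det M_1\le 1$, $\det M_2\le 1$, $a\le 1$ and $b\le 2$. From the minimality of $\mu$ and the previous steps we get
\[
\kappa\sum_j\pi_j\log\norm{r^2}_{L^j(\mu)}\le Cm^{4/3}.
\]
The logarithms in this sum are non-decreasing in $j$ and not smaller than $\log a\ge-\tau$. So the one with $j=m^2$ is at most $C\tau$. Hence
\[
\mu(\{r^2>\xi\})\le\big((1+C\tau)/\xi\big)^{m^2}\qquad\text{for all }\xi>0.
\]
This implies $\mu(\{r>2\})\le 2^{-m^2}$, $\EE(r^2-1)_+^2\le C\tau^2$ and $|a-1|\le C\tau$.

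\emph{Step 4}. From $\la=I+\EE U$, \eqref{eq:selfcons} and \eqref{eq:block3} we obtain
\begin{equation}
\label{eq:U-la}
U-\la\ge-\frac{m^2}{4}-3m-wm\,\frac{a-r^2}{a}+w\,\frac{(r^2-a)^2}{b}.
\end{equation}
Take $f=(1-r)_+$. On $B_1$, the right-hand side of \eqref{eq:U-la} is at least $-m^2/4-Cm^{4/3}-4wmf$. Hardy's inequality gives
\[
\int|\nabla(f\psi)|^2\ge\frac{(m-2)^2}{4}\,\EE\big[f^2r^{-2}\big]\ge\frac{(m-2)^2}{4}\,\EE\big[f^2(1+2f)\big].
\]
So \eqref{eq:ims} implies $\frac{m^2}{4}\EE f^3-Cm^{4/3}\EE f^2\le 1$, that is, $\EE f^3\le C\tau\,\EE f^2+4\tau^3$. By H\"older's inequality $\EE f^2\le C\tau^2$. Together with Step~3 this proves $\EE(r^2-1)^2\le C\tau^2$.

\emph{Step 5}. If $s=s_0$, then $b\le C\tau^2$ by \eqref{eq:defb}. So \eqref{eq:U-la} gives $U-\la\ge 4\beta^2$ on $B_{3/4}$, with $\beta=c\,m^{13/12}$. We use \eqref{eq:ims} with $f=\exp\big(\beta(\frac34-r)_+\big)-1$ to get $4\,\EE f^2\le\EE(f+1)^2$. Hence $\EE f^2\le 1$, and the last claim follows.
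\end{proof}

\subsection{Solid and hollow minimizers}
Let $\rho$ be the median radius, defined by $\mu(B_\rho)=\frac12$. The two classes of minimizers will be distinguished by the number
\[
\ell(\mu)=\min_{|x|\le\rho}\psi(x).
\]
To compare $\mu$ with another probability density $\mu'$, we linearize the first and third determinants and keep the second one. Let $V=U_1+U_3$. The concavity of $\log\det$, together with \eqref{eq:selfcons} and $J_s(\mu')\ge J_s(\mu)$, gives
\begin{equation}
\label{eq:compare}
0\le\Big(I(\mu')+\int V\,d\mu'\Big)-\big(I(\mu)+\EE V\big)+w_2\log\frac{\det M_2(\mu')}{\det M_2(\mu)}.
\end{equation}

\begin{lemma}
\label{lem:fill}
Let $\delta=2^{-m/2}$ and $\varrho=1/(4m^2)$. Then $\psi\ge\delta$ on $\{|r-\rho|\le\varrho\}$. If $s=1$, then $\ell(\mu)\ge\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shell}, the three quartiles of $r$ lie in $[1-C\tau,1+C\tau]$. So we can choose $\rho_-$ between the first quartile and $\rho$, and $\rho_+$ between $\rho$ and the third quartile, with $\varphi(\rho_\pm)\ge 1$. By \eqref{eq:radialI} we have $\int\varphi'^2\le m^2$. Hence $\varphi\ge\frac12$, and so $\psi\ge\delta$, when $|r-\rho_\pm|\le\varrho$.

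Let $\Om=\{\rho_-<r<\rho_+\}$ if $s<1$, and $\Om=B_{\rho_+}$ if $s=1$. It is enough to prove that $\psi\ge\delta$ on $\Om$. Define $\tilde\psi=\max\{\psi,\delta\}$ on $\Om$ and $\tilde\psi=\psi$ elsewhere. This is an $H^1$ function with $|\nabla\tilde\psi|\le|\nabla\psi|$, and $\tilde\psi\ge\delta$ on the $\varrho$-neighborhood of $\Om$. Let $\nu=\tilde\psi^2-\psi^2$ and $\eps=\int\nu\le 1$. We assume that $\eps>0$ and apply \eqref{eq:compare} to $\mu'=(\mu+\nu)/(1+\eps)$.

Since $U_1$ is increasing in $r$ and $\mu(\{r\ge\rho_+\})\ge\frac14$, we have $U_1\le 4$ on $\Om$. We also have $|q|_s^2\le Cb$ on $\Om$. For $s=1$ this follows from $b\ge\frac12$. For $s<1$ it follows from $b\ge s/2$ and from the inequality $(r^2-a)^2\le 4\Var(r^2)$, valid between the first and third quartiles. So \eqref{eq:block3} yields
\[
V\le wd_0+Cwm\le I(\mu)+\EE V-1\quad\text{on }\Om.
\]
Hence the difference of the first two terms in \eqref{eq:compare} is at most $-\eps/(1+\eps)\le-\eps/2$.

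Let $\beta_j\in[0,1)$ be the eigenvalues of $M_2(\nu)$ with respect to $M_2(\mu+\nu)$. The last term in \eqref{eq:compare} is at most $-w_2\sum_j\log(1-\beta_j)$. By \eqref{eq:P3} and $d_2\ge(N+1)^m/m!$ we have
\[
\sum_j\beta_j=\int\sup_{p\in W_2\setminus\{0\}}\frac{p(x)^2}{\int p^2\,d(\mu+\nu)}\,d\nu(x)\le\frac{\eps}{\delta^2}\bigg(\frac{(N+1)\sqrt m}{\varrho}\bigg)^m\le\eps\,m^{4m}d_2.
\]
On the other hand, we apply \eqref{eq:P1} and \eqref{eq:P2} to a ball of radius $\varrho$ centered on the sphere $r=\rho_+$. For $p\in W_2$ and large $N$ we get
\[
\int p^2\,d\nu\le\sup_{B_{3/2}}p^2\le(6/\varrho)^{2N}\,C(m)\,(N+1)^{2m}\,\EE p^2\le(m^{5N}-1)\,\EE p^2.
\]
So $1-\beta_j\ge m^{-5N}$. As $-(1-\beta)\log(1-\beta)\le\beta$, this gives $-\log(1-\beta_j)\le\beta_j(1+5N\log m)$. The last term in \eqref{eq:compare} is thus at most $6\eps\theta\,m^{4m}\log m<\eps/2$, a contradiction.
\end{proof}

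The next lemma says that a hole cannot open gradually.

\begin{lemma}
\label{lem:gap}
There is $\delta_0\in(0,\delta]$, depending only on $m$, such that either $\ell(\mu)\ge\delta_0$ or $\ell(\mu)\le N^{-1/4}$.
\end{lemma}

\begin{proof}
Assume that $\ell(\mu)>N^{-1/4}$. By Lemma~\ref{lem:fill} we have $\psi\ge N^{-1/4}$ on $B_{\rho+\varrho}$. So \eqref{eq:P3} gives, for $x\in B_\rho$,
\[
U_2(x)=w_2\sup_{p\in W_2\setminus\{0\}}\frac{p(x)^2}{\EE p^2}\le\frac{\theta}{N}\,m^{4m}N^{1/2}\le 1.
\]
Moreover, $U_1\le 2$ on $B_\rho$, and $U_3$ is bounded there in terms of $m$ because $b\ge s_0/2$. Hence $\Delta\psi\le\Lambda^2\psi$ on $B_\rho$, with $\Lambda$ depending only on $m$. Since $\psi\ge\delta$ on $\ptl B_\rho$, the maximum principle gives $\psi\ge\delta\exp(\Lambda(x_1-\rho))\ge\delta e^{-4\Lambda}$ on $B_\rho$.
\end{proof}

\begin{lemma}
\label{lem:hole}
If $s=s_0$, then $\ell(\mu)\le N^{-1/4}$.
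\end{lemma}

\begin{proof}
Otherwise $\psi\ge\delta_0$ on $B_{1/8}$. Take a radial function $0\le\chi\le 1$, supported in $\{\frac14\le r\le 3\}$ and equal to $1$ on $\{\frac12\le r\le 2\}$, with $|\nabla\chi|\le 4$. By Lemma~\ref{lem:shell},
\[
\eps:=\mu(\{\chi<1\})\le\exp(-c\,m^{13/12}).
\]
We apply \eqref{eq:compare} to $\mu'=\chi^2\mu/\EE\chi^2$. By \eqref{eq:ims} we have $I(\mu')+\int U\,d\mu'\le\la+32\eps$. Since $V\le U$, $I(\mu)+\EE V=\la-\theta/N$ and $\EE\chi^2\ge\frac12$, we obtain
\begin{equation}
\label{eq:hole}
0\le 32\eps+\frac{2\theta}{N}+w_2\log\frac{\det M_2(\chi^2\mu)}{\det M_2(\mu|_{B_3})},
\end{equation}
where we have also used $M_2(\mu|_{B_3})\le M_2(\mu)$.

All the eigenvalues of $M_2(\chi^2\mu)$ with respect to $M_2(\mu|_{B_3})$ are at most $1$. Let us see that a fixed proportion of them are exponentially small. For $0<\eta<\frac12$, consider the subspace of $W_2$ composed of the polynomials
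\[
\tilde p=(1-r^2/9)^{\lfloor N/4\rfloor}\,p,\qquad \deg p\le\eta N.
\]
The function $1-r^2/9$ lies between $0$ and $\frac{572}{576}$ on the support of $\chi$, and is at least $\frac{575}{576}$ on $B_{1/8}$. By \eqref{eq:P1} and \eqref{eq:P2},
\[
\frac{\int\tilde p^2\chi^2\,d\mu}{\int_{B_3}\tilde p^2\,d\mu}\le\Big(\frac{572}{575}\Big)^{2\lfloor N/4\rfloor}48^{2\eta N}\,\frac{C(m)(N+1)^{2m}}{\delta_0^2}\le e^{-cN}
\]
if $\eta$ is a small absolute constant and $N$ is large. For large $N$ the subspace has dimension at least $\frac12\eta^md_2$. By the min-max principle, the last term in \eqref{eq:hole} is at most $-c\,\theta\eta^m$. Hence
\[
c\,m^{-5m}\eta^m\le 32\exp(-c\,m^{13/12})+2\theta/N.
\]
This is false when $m$, and then $N$, are large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Take $N$ so large that also $N^{-1/4}<\delta_0$. By Lemma~\ref{lem:coercive}, the pairs $(s,A)$ such that $A$ is an $O(m)$-invariant minimizer of $\Phi_s$ form a compact set. Both $\psi_{s,A}^2\in L^1$ and $\ell(\psi_{s,A}^2)$ are continuous on this set. So
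\[
\mathcal{A}_0=\Big\{\mu\in\bigcup_s\mathcal{M}_s:\ell(\mu)\le N^{-1/4}\Big\},\qquad
\mathcal{A}_1=\Big\{\mu\in\bigcup_s\mathcal{M}_s:\ell(\mu)\ge\delta_0\Big\}
\]
are compact and disjoint. The three inclusions follow from Lemmas~\ref{lem:gap}, \ref{lem:hole} and~\ref{lem:fill}, respectively.
\end{proof}

From now on $m$ and $N$ are fixed, and constants may depend on them.

\section{Extremals of the logarithmic Sobolev inequality}
\label{sec:logsob}

For $k>0$ we consider on $(\GG_k,g_s)$ the functional
\[
\mathcal{F}_{k,s}(u)=I(u)+\frac2k\,h(u),\qquad u\in\mathcal{D}.
\]
It is bounded below by \eqref{eq:logsob}, and its minimizers are extremals of the sharp logarithmic Sobolev inequality of $\GG_k$. In this section we let $k\to\infty$.

\begin{proposition}
\label{prop:k}
Let $k\to\infty$ along a sequence, let $s_k\to s$, and let $u_k$ be a $\Ga$-invariant minimizer of $\mathcal{F}_{k,s_k}$ in $\mathcal{D}$. Then a subsequence of the profiles of $u_k$ converges in $L^1(\rr^m)$ to an element of $\mathcal{M}_s$.
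\end{proposition}

\begin{proof}
We write $u=u_k$, and now $\EE$ denotes the integral with respect to $u$. Since $u$ is minimal among its dilations, $I(u)=Q_k/k$ is bounded. We introduce the matrices
\[
T_i=t_it_i^T,\qquad A_i(t)=\frac{n_i^2}{4}\,T_i^{-1}.
\]
The map $A(t)\in\mathcal{X}$ is defined outside an algebraic set of codimension larger than two. Put $c_k=\sum_iw_id_i\log(\pi en_i/2)$.

\emph{Step 1}. We have
\begin{equation}
\label{eq:upper}
\mathcal{F}_{k,s_k}(u)\le c_k+\min\Phi_s+o(1).
\end{equation}
To see this, let $\bar A$ minimize $\Phi_s$. Consider the density for which $x$ has law $\psi_{s,\bar A}^2$, the columns of $t_i$ are centered Gaussian vectors with covariance $\frac{k_i}{4}\bar A_i^{-1}$, and all these variables are independent. Its Fisher information is $\la_s(\bar A)+o(1)$ and its entropy is
\[
h(\psi_{s,\bar A}^2)+\sum_i\frac{k_i}{2}\big(d_i\log(\pi ek_i/2)-\log\det\bar A_i\big).
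\]
This gives \eqref{eq:upper}.

\emph{Step 2}. Let $\mathcal{R}(t)$ be the Rayleigh quotient of $\sqrt{u(\cdot,t)}$ for the operator $-\Delta+U_{s_k,A(t)}$ in $\rr^m$. We claim that
\begin{equation}
\label{eq:lowerI}
\EE\,\mathcal{R}\le I(u).
\end{equation}
Fix $i$, $a$ and $x$, write $\ga=\ga_{ia}(x)$, and put $T_\eps=T_i+\eps\,\mathrm{Id}$. Consider the field $\zeta=\sum_j\zeta_jY_{ia}^j$ with $(\zeta_j)=\frac{n_i}{2}\,t_i^TT_\eps^{-1}\ga$. It is bounded in $t$, as are its derivatives. As $Y_{ia}^jT_\eps=\ga\,(t_i^j)^T+t_i^j\ga^T$, we have
\[
\divv\zeta=\frac{n_i}{2}\Big(\big(k_i-\tr(T_iT_\eps^{-1})\big)\,\ga^TT_\eps^{-1}\ga-\ga^TT_\eps^{-1}T_iT_\eps^{-1}\ga\Big)\ge\frac{n_i^2}{2}\,\ga^TT_\eps^{-1}\ga,
\]
while $|\zeta|^2\le\frac{n_i^2}{4}\ga^TT_\eps^{-1}\ga$. We integrate by parts in $t$ and let $\eps\to 0$ to get
\[
\int\sum_j|Y_{ia}^j\sqrt u|^2\,dt\ge\int\ga^TA_i(t)\ga\;u\,dt.
\]
Summing over $i$ and $a$, adding the derivatives in $x$ and integrating in $x$, we obtain \eqref{eq:lowerI}.

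\emph{Step 3}. We claim that
\begin{equation}
\label{eq:lowerh}
c_k-\EE\sum_iw_i\log\det A_i\le\frac2k\,h(u)+o(1).
\end{equation}
Write $t_i=(t_i',t_i'')$, where $t_i'$ consists of the first $d_i+1$ columns and $t_i''$ of the remaining $n_i$. By invariance under the groups $O(k_i)$, the conditional law of $t$ given $T=(T_1,T_2,T_3)$ is the same as for standard Gaussian matrices. In the Gaussian case $t_i't_i'^T$ has the Wishart law with $d_i+1$ degrees of freedom, whose density on positive matrices $S$ is proportional to $e^{-\tr S/2}$, see \cite[Theorem~3.2.1]{Mu}. So the joint density of $(t_i'',T_i)$ is proportional to $e^{-\tr T_i/2}$ on $\{t_i''t_i''^T\le T_i\}$. Hence, given $T$, the variable $t''$ is uniformly distributed on a set of volume
\[
\mathcal{V}(T)=\prod_i\Om_i\,(\det T_i)^{n_i/2},
\]
where $\Om_i$ is the volume of the unit ball of the operator norm on $d_i\times n_i$ matrices.

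By the law of large numbers, a Gaussian matrix with entries of variance $(1-\eps)/n_i$ lies in this ball with probability tending to $1$. Also with probability tending to $1$, it lies where its density is at most $(2\pi e(1-\eps)/n_i)^{-d_in_i/2}e^{\eps n_i}$. So $\log\Om_i\ge\frac{d_in_i}{2}\log(2\pi e/n_i)-o(k)$, and
\begin{equation}
\label{eq:logV}
\frac2k\log\mathcal{V}(T)\ge c_k-\sum_iw_i\log\det A_i-o(1),
\end{equation}
uniformly in $T$.

Let $\bar u(t'')$ be the marginal density of $t''$. From the conditional law just found we get $\EE[\mathcal{V}\bar u]\le 1$, and so $\EE\log(\mathcal{V}\bar u)\le 0$. For fixed $t''$, the function $u/\bar u$ is a probability density in the variables $(x,t')$, which are the coordinates of the fixed group $\GG_0$. By \eqref{eq:logsob} in $\GG_0$ we have $\EE\log_+(u/\bar u)\le C+I(u)\le C$. Adding these two inequalities yields $\EE\log\mathcal{V}\le h(u)+C$. With \eqref{eq:logV} this proves \eqref{eq:lowerh}.

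From \eqref{eq:upper}, \eqref{eq:lowerI} and \eqref{eq:lowerh} we get
\begin{equation}
\label{eq:deficit}
\EE\big[\mathcal{R}-\la_{s_k}(A)\big]+\EE\big[\Phi_{s_k}(A)-\min\Phi_{s_k}\big]\longrightarrow 0,
\end{equation}
and both integrands are non-negative.

\emph{Step 4}. We show that $A(t)$ concentrates at one point. Let $F$ be a bounded $1$-Lipschitz function on $\mathcal{X}$ and $f=F(A)-\EE F(A)$. For a unit vector $\xi\in\rr^{k_i}$, the derivative of $T_i$ along $\sum_j\xi_jY_{ia}^j$ is $\ga_{ia}(t_i\xi)^T+(t_i\xi)\ga_{ia}^T$. As $|T_i^{-1/2}t_i\xi|\le 1$, its length in the invariant metric is at most $2|T_i^{-1/2}\ga_{ia}|$. Since $T_i\mapsto A_i$ is an isometry,
\[
|\nabla f|^2\le 4\sum_{i,a}\ga_{ia}^TT_i^{-1}\ga_{ia}\le\frac{C}{k^2}\,U_{s_k,A(t)}(x).
\]
So $\EE|\nabla f|^2\le C/k^2$ by \eqref{eq:lowerI}. The densities $(1+\eps f)u$ belong to $\mathcal{D}$ for small $\eps$, and the coefficient of $\eps^2$ in the expansion of $\mathcal{F}_{k,s_k}((1+\eps f)u)$ is $\frac14\EE|\nabla f|^2-\frac1k\EE f^2$. It must be non-negative, and hence
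\begin{equation}
\label{eq:poincare}
\Var F(A)\le C/k.
\end{equation}

By truncation, \eqref{eq:poincare} holds for every $1$-Lipschitz function $F$. In particular the law of $A$ has finite second moment. So it has a unique barycenter $A^k$ in the Hadamard manifold $\mathcal{X}$, see \cite{St}. This law is $O(m)$-invariant, and hence $A^k$ is fixed by $O(m)$. Normal coordinates centered at $A^k$ are $1$-Lipschitz and have mean zero. Applying \eqref{eq:poincare} to each of them we obtain
\begin{equation}
\label{eq:conc}
\EE\,d(A,A^k)^2\le C/k.
\end{equation}

\emph{Step 5}. By \eqref{eq:deficit} and \eqref{eq:conc} there are points $\tilde A^k$ with $d(\tilde A^k,A^k)\to 0$ and $\Phi_{s_k}(\tilde A^k)\to\min\Phi_s$. They satisfy $d(\tilde A^k,\sg\tilde A^k)\to 0$. By Lemma~\ref{lem:coercive}, a subsequence of $A^k$ converges to an $O(m)$-invariant minimizer $A^*$ of $\Phi_s$. Then $A(t)\to A^*$ and $\mathcal{R}(t)\to\la_s(A^*)$ in probability. As observed at the beginning of Section~\ref{sec:model}, this forces the conditional density of $x$ given $t$ to converge to $\psi_{s,A^*}^2$ in $L^1(\rr^m)$, in probability. Averaging in $t$ we conclude that the profiles converge to $\psi_{s,A^*}^2\in\mathcal{M}_s$.
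\end{proof}

\begin{remark}
In Step~4 it is essential that $u$ be a minimizer among all densities. The test functions $f$ are not $O(m)$-invariant, and \eqref{eq:deficit} alone would allow $u$ to be a mixture of different minimizers of $\Phi_s$.
\end{remark}

\section{Non-uniqueness of isoperimetric sets}
\label{sec:iso}

We now fix $k$, write $Q=Q_k$, and let the dimension of the Euclidean factor tend to infinity. Let $v_n$ be the volume for which the constant $c=n(\omega_n/v_n)^{1/n}$ in \eqref{eq:defP} satisfies $c^2=4n/k$.

\begin{proposition}
\label{prop:n}
Let $n\to\infty$ along a sequence, let $s_n\to s$, and let $E_n$ be a $\Ga$-invariant isoperimetric set of volume $v_n$ in $(\GG_k\times\rr^n,g_{s_n})$. Then a subsequence of the densities $u_n(g)=|(E_n)_g|/v_n$ converges in $L^1(\GG_k)$ to a $\Ga$-invariant minimizer of $\mathcal{F}_{k,s}$ in $\mathcal{D}$.
\end{proposition}

\begin{proof}
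Constants may now depend on $k$. Put $\iota_n=P(E_n)/v_n$. By Lemma~\ref{lem:schwarz} we have $\mathcal{P}(u_n)=\iota_n$ and
\begin{equation}
\label{eq:isoP}
\mathcal{P}(u)\ge\iota_n\Big(\int u\Big)^{1-1/(Q+n)}
\end{equation}
for every non-negative $u\in BV$ with compact support. For a probability density $u$, setting $\beta=c\,u^{1-1/n}$, we can write
\begin{equation}
\label{eq:expand}
\frac c2\big(\mathcal{P}(u)-c\big)=\frac c2\int\Big(\sqrt{|Du|^2+\beta^2}-\beta\Big)+\frac2k\int n\big(u^{1-1/n}-u\big).
\end{equation}
If $\sqrt u\in C^\infty_c$, the first term on the right is at most $\int u^{1/n}|\nabla\sqrt u|^2$, and the second one converges to $\frac2kh(u)$. Hence
\begin{equation}
\label{eq:limsup}
\limsup_{n\to\infty}\frac c2(\iota_n-c)\le\inf_{\mathcal{D}}\mathcal{F}_{k,s}.
\end{equation}

\emph{Step 1}. Let $\Lambda_n=|Du_n|(\GG_k)$. By \eqref{eq:limsup} and the inequalities of Minkowski and Jensen,
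\[
c^2+C\ge\iota_n^2\ge\Lambda_n^2+c^2e^{2h(u_n)/n}\ge\Lambda_n^2+c^2+\frac8k\,h(u_n).
\]
Together with \eqref{eq:logsob}, this shows that $\Lambda_n$ and $|h(u_n)|$ are bounded and that $\iota_n/c\to 1$. In particular $u_n$ is bounded in $BV$ and in $L^{Q/(Q-1)}$. We cover $\GG_k$ by unit balls with bounded overlap, and use the inequalities of H\"older and Sobolev on each of them to get
\[
e^{-h(u_n)/Q}\le\int u_n^{1+1/Q}\le C\,(1+\Lambda_n)\,\sup_g\Big(\int_{B(g,1)}u_n\Big)^{1/Q}.
\]
So there are points $p_n$ such that a subsequence of $\tilde u_n=u_n(p_n*\cdot)$ converges in $L^1_{\mathrm{loc}}$ to a function $u\neq 0$.

\emph{Step 2}. We claim that $\int u=1$. Let $f:\GG_k\to[0,\pi/2]$ be a Lipschitz function with $|\nabla f|\le C$, equal to $0$ on $B(0,R)$ and to $\pi/2$ outside $B(0,R+1)$. Let $Z_R=B(0,R+1)\setminus B(0,R)$, $\varphi_1=\cos^2f$ and $\varphi_2=\sin^2f$. We use the inequality
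\[
|\xi+\eta|\le|\xi|+\frac{\escpr{\xi,\eta}}{|\xi|}+\frac{|\eta|^2}{2|\xi|}
\]
with $\xi=\varphi_j\,(D\tilde u_n,c\,\tilde u_n^{1-1/n})$ and $\eta=(\tilde u_n\nabla\varphi_j,0)$, and sum over $j=1,2$. The linear terms cancel and $\sum_j|\nabla\varphi_j|^2/\varphi_j\le 4|\nabla f|^2$. Moreover $0\le\varphi_j^{1-1/n}-\varphi_j\le\frac1n\chi_{Z_R}$. So we get
\[
\mathcal{P}(\varphi_1\tilde u_n)+\mathcal{P}(\varphi_2\tilde u_n)\le\iota_n+\frac Cc\int_{Z_R}\tilde u_n^{1+1/n}+\frac{2c}{n}\int_{Z_R}\tilde u_n^{1-1/n}.
\]
Let $H(a)=-a\log a-(1-a)\log(1-a)$. By \eqref{eq:isoP}, the left-hand side is at least $\iota_n\big(1+H(\int\varphi_1\tilde u_n)/(Q+n)\big)$. We subtract $\iota_n$, multiply by $n/c$ and let $n\to\infty$ to obtain
\[
H\Big(\int\varphi_1u\Big)\le C\int_{Z_R}u.
\]
Letting $R\to\infty$ gives $H(\int u)=0$, and the claim follows. So $\tilde u_n\to u$ in $L^1$.

In particular, a ball of fixed radius centered at $p_n=(x_n,t_n)$ carries more than half of the mass of $u_n$. As $u_n$ is $\Ga$-invariant, this ball meets its images under $\Ga$. The element $-\mathrm{Id}\in O(m)$ shows that $x_n$ is bounded, and then the element $(x,t)\mapsto(x,-t)$ shows that $t_n$ is bounded. Passing to a subsequence we may therefore take $p_n=0$, and $u$ is $\Ga$-invariant.

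\emph{Step 3}. We take lower limits in \eqref{eq:expand} for the densities $u_n$. For a horizontal field $\zeta$ of class $C^1_c$ and large $n$ we have
\[
\sqrt{|Du_n|^2+\beta^2}\ge-\frac2c\escpr{\zeta,Du_n}+\beta\sqrt{1-4|\zeta|^2/c^2}.
\]
So the lower limit of the first term is at least $\int u\,(\divv\zeta-|\zeta|^2)$ and, by \eqref{eq:fisher}, at least $I(u)$. The second term is at least $\frac2kh(u_n)$. The bound in $L^{Q/(Q-1)}$ gives $\int u_n\log_+u_n\to\int u\log_+u<\infty$, and Fatou's lemma applies to $u_n\log_+(1/u_n)$. Hence $u\in\mathcal{D}$ and
\[
\mathcal{F}_{k,s}(u)\le\liminf_{n\to\infty}\frac c2(\iota_n-c).
\]
By \eqref{eq:limsup}, $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$, $N$, $\mathcal{A}_0$ and $\mathcal{A}_1$ from Theorem~\ref{thm:phases}, and open sets $\mathcal{U}_j\supset\mathcal{A}_j$ in $L^1(\rr^m)$ with disjoint closures. We say that a density on $\rr^m$ is \emph{$s$-admissible} if it belongs to $\mathcal{U}_0$ when $s=s_0$, to $\mathcal{U}_1$ when $s=1$, and to $\mathcal{U}_0\cup\mathcal{U}_1$ otherwise.

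Arguing by contradiction, Proposition~\ref{prop:k} provides $k$ such that, for all $s\in[s_0,1]$, the profile of every $\Ga$-invariant minimizer of $\mathcal{F}_{k,s}$ is $s$-admissible. We fix this $k$. In the same way, Proposition~\ref{prop:n} provides $n$ such that, for all $s$, the profile of every $\Ga$-invariant isoperimetric set of volume $v_n$ in $(\GG_k\times\rr^n,g_s)$ is $s$-admissible. We fix this $n$.

Assume first that, for some $s$, there is no $\Ga$-invariant isoperimetric set. Then (a) holds for $g_s$, and uniqueness fails by Lemma~\ref{lem:basic}(1).

Otherwise, since dilations commute with $\Ga$, for every $s$ there is a $\Ga$-invariant isoperimetric set of volume $v_n$. After a translation in $\rr^n$ it is centered. For $j=0,1$, let $S_j$ be the set of those $s$ for which there is such a set with profile in $\overline{\mathcal{U}_j}$. Then
\[
S_0\cup S_1=[s_0,1],\qquad s_0\in S_0,\qquad 1\in S_1,
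\]
and both sets are closed by Lemma~\ref{lem:basic}(3). So there exists $s\in S_0\cap S_1$. For the metric $g_s$ we have two $\Ga$-invariant isoperimetric sets with the same volume and different profiles. By Lemma~\ref{lem:basic}(2) no isometry maps one onto the other, and (b) holds. As their volumes are equal, they are not related by a left-translation and a dilation either.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} L.~Ambrosio. Some fine properties of sets of finite perimeter in Ahlfors regular metric measure spaces. \emph{Adv. Math.}, 159:51--67, 2001.

\bibitem{Be} W.~Beckner. Geometric asymptotics and the logarithmic Sobolev inequality. \emph{Forum Math.}, 11:105--137, 1999.

\bibitem{BB} R.~Berman and S.~Boucksom. Growth of balls of holomorphic sections and energy at equilibrium. \emph{Invent. Math.}, 181:337--394, 2010.

\bibitem{CKL1} W.-C. Chen, W.-T. Kao, and C.-K. Lien. The sharp isoperimetric inequality in the first Heisenberg group. arXiv:2610.07632, 2026.

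\bibitem{CKL2} W.-C. Chen, W.-T. Kao, and C.-K. Lien. The isoperimetric inequality in higher-dimensional Heisenberg groups. arXiv:2610.03905, 2026.

\bibitem{EM} J.~M. Espinar and P.~Mira. The isoperimetric problem in the Riemannian Heisenberg $3$-space. arXiv:2611.08309, 2026.

\bibitem{FM} I.~Fonseca and S.~M\"uller. A uniqueness proof for the Wulff theorem. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 119:125--136, 1991.

\bibitem{FrM} V.~Franceschi and R.~Monti. Isoperimetric problem in $H$-type groups and Grushin spaces. \emph{Rev. Mat. Iberoam.}, 32:1227--1258, 2016.

\bibitem{FMRS} V.~Franceschi, R.~Monti, A.~Righini, and M.~Sigalotti. The isoperimetric problem for regular and crystalline norms in $\hh^1$. arXiv:2007.11384, 2020.

\bibitem{GN} N.~Garofalo and D.-M. Nhieu. Isoperimetric and Sobolev inequalities for Carnot-Carath\'eodory spaces and the existence of minimal surfaces. \emph{Comm. Pure Appl. Math.}, 49:1081--1144, 1996.

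\bibitem{LO} E.~Le~Donne and A.~Ottazzi. Isometries of Carnot groups and sub-Finsler manifolds. \emph{J. Geom. Anal.}, 26:330--345, 2016.

\bibitem{LR} G.~P. Leonardi and S.~Rigot. Isoperimetric sets on Carnot groups. \emph{Houston J. Math.}, 29:609--637, 2003.

\bibitem{Li} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, I. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:109--145, 1984.

\bibitem{Mo} R.~Monti. Heisenberg isoperimetric problem. The axial case. \emph{Adv. Calc. Var.}, 1:93--121, 2008.

\bibitem{MR} R.~Monti and M.~Rickly. Convex isoperimetric sets in the Heisenberg group. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 8:391--415, 2009.

\bibitem{Mu} R.~J. Muirhead. \emph{Aspects of multivariate statistical theory}. Wiley, New York, 1982.

\bibitem{Pa} P.~Pansu. An isoperimetric inequality on the Heisenberg group. \emph{Rend. Sem. Mat. Univ. Politec. Torino}, Special Issue:159--174, 1983.

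\bibitem{Po} J.~Pozuelo. Existence of isoperimetric regions in sub-Finsler nilpotent groups. arXiv:2103.06630, 2021.

\bibitem{PR} J.~Pozuelo and M.~Ritor\'e. Pansu-Wulff shapes in $\hh^1$. arXiv:2007.04683, 2020.

\bibitem{R1} M.~Ritor\'e. A proof by calibration of an isoperimetric inequality in the Heisenberg group $\hh^n$. \emph{Calc. Var. Partial Differential Equations}, 44:47--60, 2012.

\bibitem{R2} M.~Ritor\'e. Isoperimetric sets in Carnot groups with a sub-Finsler structure. Preprint.

\bibitem{RR} M.~Ritor\'e and C.~Rosales. Area-stationary surfaces in the Heisenberg group $\hh^1$. \emph{Adv. Math.}, 219:633--671, 2008.

\bibitem{Ro} O.~S. Rothaus. Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 42:102--109, 1981.

\bibitem{St} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.}, 338:357--390, 2003.

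\bibitem{Ta} J.~E. Taylor. Crystalline variational problems. \emph{Bull. Amer. Math. Soc.}, 84:568--588, 1978.

\end{thebibliography}

\end{document}
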